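\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}

\title{The Loop Murnaghan-Nakayama Rule for All Shifts, and Its Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\tr}{tr}

\newtheorem{dummy}{}[section]
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem*{theorem1}{Theorem 1}
\newtheorem*{theorem2}{Theorem 2}
\newtheorem*{theorem3}{Theorem 3}
\newtheorem*{theorem1'}{Theorem 1'}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{example}[dummy]{Example}
\newtheorem{remark}[dummy]{Remark}

\begin{document}

\begin{abstract}
Ross proved Murnaghan-Nakayama rules for loop Schur functions with $n$ colors and shift $0\leq l<n$. We prove a single rule valid for every integer shift and every skew shape. We then determine, for every shift, the ideal of all polynomial relations among the shifted loop Schur functions. In Ross's range, his identities and the Giambelli formula generate all relations over $\Q$. Outside $[0,n]$, the rule is replaced by a rank condition.
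\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of Results}

Fix integers $n\geq 1$ and $l$, and take variables $x_{c,w}$, for $(c,w)\in\Z^2$, subject only to the identifications
\begin{equation}\label{period}
x_{c+n,w}=x_{c,w+l}.
\end{equation}
The \textit{$l$-shifted loop Schur function} $s^l_{\lambda/\mu}$ enumerates semi-standard tableaux of shape $\lambda/\mu$, where a box with content $c$ and entry $w$ contributes $x_{c,w}$. The case $l=0$ gives the loop Schur functions of Lam and Pylyavskyy \cite{LP}. Ross \cite{Ross} evaluated the sum
\[
\sum_\sigma(-1)^{ht(\sigma/\lambda)}s^l_\sigma,
\]
taken over all $\sigma$ such that $\sigma/\lambda$ is a border strip of length $kn$, for $0\leq l<n$. It is a loop power-sum times $s^0_\lambda$ if $l=0$, and it vanishes otherwise.

Our first result evaluates this sum for every $l$. The answer involves a \textit{shifted power-sum} $p^l_k$ and polynomials $B_{a,b}$. Up to an overall sign, each of these enumerates fillings of a single row or column; see \eqref{power} and \eqref{boundary}.

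\begin{theorem1}
For every $l\in\Z$, every $k\geq1$ and every partition $\lambda$,
\begin{equation}\label{straight}
p^l_k\,s^l_\lambda=\sum_\sigma(-1)^{ht(\sigma/\lambda)}s^l_\sigma-\sum_{\alpha,\beta\geq0}(-1)^\beta B_{\alpha+1,-\beta}\,s^l_{\lambda/(\alpha|\beta)},
\end{equation}
where $\sigma/\lambda$ runs over border strips of length $kn$, and $(\alpha|\beta)$ is the hook $(\alpha+1,1^\beta)$. More generally, for every partition $\mu$,
\[
\big(p^l_k+B(\mu)\big)s^l_{\lambda/\mu}=\sum_\sigma(-1)^{ht(\sigma/\lambda)}s^l_{\sigma/\mu}-\sum_{\nu=\mu^{b\to a}}(-1)^{ht(\mu,\nu)}B_{a,b}\,s^l_{\lambda/\nu}.
\]
Here $\nu$ runs over the partitions that differ from $\mu$ by one border strip, with notation as in Section \ref{sec:strips}.
\end{theorem1}

The last sum in \eqref{straight} is zero for $0\leq l\leq n$, and $p_k^l=0$ for $0<l<n$. Thus both theorems of \cite{Ross} are special cases.

Our second result is a converse. Let $\cS=\Z[S_{\alpha,\beta}:\alpha,\beta\geq0]$ be a polynomial ring. For $\lambda=(\alpha_1,\dots,\alpha_r|\beta_1,\dots,\beta_r)$ in Frobenius notation, put $S_\lambda=\det(S_{\alpha_i,\beta_j})$. By the Giambelli formula there is a ring homomorphism $\phi_l$ on $\cS$ with $\phi_l(S_\lambda)=s^l_\lambda$ for all $\lambda$. Its kernel consists of all remaining relations among the $s^l_\lambda$. For $m\geq1$, set
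\[
P_m=\sum_{\alpha+\beta=m-1}(-1)^\beta S_{\alpha,\beta},\qquad
D^{(m)}_{\alpha,\beta}=\sum_\sigma(-1)^{ht(\sigma/(\alpha|\beta))}S_\sigma-P_mS_{\alpha,\beta},
\]
where $\sigma/(\alpha|\beta)$ runs over border strips of length $m$. We call $D^{(m)}$ the \textit{defect matrix}, since it records the failure of the classical rule on hooks. Write $D=D^{(n)}$, and let
\[
d=\max(0,-l,l-n)
\]
be the distance from $l$ to $[0,n]$.

\begin{theorem2}\leavevmode
\begin{enumerate}[(i)]
\item If $l\leq0$ or $l\geq n$, then $\ker\phi_l$ is generated by the $(d+1)\times(d+1)$ minors of $D$.
\item If $0<l<n$, then $\ker\phi_l$ is generated by the entries of $D$ and the polynomials $C_1,C_2,\dots$ defined in \eqref{Ck}. Over $\Q$, the $C_k$ may be replaced by $P_n,P_{2n},\dots$.
\end{enumerate}
\end{theorem2}

Finally, we show that no other rules of the classical kind exist. Let $V^l$ be the $\Q$-span of the $s^l_\lambda$. A partition is \textit{$n$-regular} if no nonzero part occurs $n$ or more times.

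\begin{theorem3}\leavevmode
\begin{enumerate}[(i)]
\item The matrix $\phi_l(D^{(m)})$ has rank $md/n$ if $n\mid m$, and infinite rank otherwise. In particular, a series $f$ satisfying $fs^l_\lambda=\sum_\sigma(-1)^{ht(\sigma/\lambda)}s^l_\sigma$ for all $\lambda$, with strips of length $m$, exists if and only if $n\mid m$ and $0\leq l\leq n$.
\item If $l\leq0$ or $l\geq n$, the $s^l_\lambda$ are linearly independent. If $0<l<n$, Ross's vanishing identities span their $\Q$-linear relations, and the $s^l_\lambda$ with $\lambda$ $n$-regular form a basis of their $\Z$-span.
\item The ring of series $f$ with $fV^l\subseteq V^l$ is $\Q[p^l_1,p^l_2,\dots]$ if $l\in\{0,n\}$, and is $\Q$ otherwise.
\end{enumerate}
\end{theorem3}

\subsection{Context and Motivation}

The rule for $l=0$ was announced by Lam and Pylyavskyy (see \cite{Lam}). Ross proved it, along with the vanishing for $0<l<n$, by sign-reversing involutions, for use in the orbifold Gromov-Witten/Donaldson-Thomas correspondence \cite{RZ}. Frieden \cite{Fri} later derived the case $l=0$ from a ratio of alternants formula. We know of no earlier treatment of other shifts. For ordinary Schur functions ($n=1$, $l=0$), the skew rule in Theorem 1 is due to Assaf and McNamara; see \cite[Theorem 3]{Kon}, and \cite{JL} for recent extensions to Hopf dual pairs.

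We regard the $s^l_\lambda$ as Pl\"ucker coordinates of a point of the Sato Grassmannian, as in the infinite wedge formalism \cite{MJD} and in Macdonald's ninth variation \cite{Mac92}. The loci that arise in Theorem 2 are known in that setting. The vanishing of $D$ is the $n$-reduction of the KP hierarchy. A bound on the rank of $D$ corresponds to the vector constrained KP hierarchy, as described by van de Leur \cite{vdL}. Part (ii) corresponds to the affine Grassmannian of $SL_n$. Its linear equations, and a basis of Pl\"ucker coordinates indexed by $n$-regular partitions, were found by Kreiman, Lakshmibai, Magyar and Weyman \cite{KLMW}. Muthiah, Weekes and Yacobi \cite{MWY} expressed these equations through symmetric functions and proved that they cut out the affine Grassmannian.

Theorem 2 says that the tableau series $s^l_\lambda$ give a \textit{generic} point of one of these loci, and it identifies the locus for each $l$. Given this, the second half of Theorem 3(ii) is the counterpart of the result of \cite{KLMW}. We include a short direct proof of it, and we do not use the results of \cite{vdL,KLMW,MWY}.

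\subsection{Outline of the Proofs}

We deduce Theorem 1 from an identity for the minors $s_{\lambda/\mu}(g)$ of a unitriangular matrix $g$, defined in Section \ref{sec:minors}. It is a finite version of a standard commutation argument in the infinite wedge.

\begin{theorem1'}
Let $g$ be a unitriangular $\Z\times\Z$ matrix over a commutative ring, let $m\geq1$, and let $\theta_c$ $(c\in\Z)$ be scalars. For a border strip $\xi$ with least content $c$, write $\theta(\xi)=(-1)^{ht(\xi)}\theta_c$. Put
\[
B_{a,b}=\sum_c(g^{-1})_{a,c}\,\theta_c\,g_{c+m,b},\qquad P=\sum_\eta\theta(\eta)s_\eta(g),
\]
where $\eta$ runs over the hooks of size $m$. Then
\[
\big(P+B(\mu)\big)s_{\lambda/\mu}(g)=\sum_\sigma\theta(\sigma/\lambda)s_{\sigma/\mu}(g)-\sum_{\nu=\mu^{b\to a}}(-1)^{ht(\mu,\nu)}B_{a,b}\,s_{\lambda/\nu}(g),
\]
where $\sigma/\lambda$ runs over border strips of length $m$.
\end{theorem1'}

Together with \eqref{inverse} and \eqref{JT}, this gives an explicit rule for strips of any length and any starting color. In Section \ref{sec:thm1} we specialize to $m=kn$ and $\theta_c=1$. Then $B$ telescopes, and an involution evaluates $P$.

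Theorem 2 is proved in Section \ref{sec:thm2}. For part (i), we show that the hooks in a certain region generate the function field of the determinantal locus, and we prove their algebraic independence using initial terms of rectangular shapes. For part (ii), we specialize the variables so as to obtain arbitrary products of Chevalley generators of a loop group. Theorem 3 is derived in Section \ref{sec:thm3}.

\section{Definitions and Notation}

\subsection{Border Strips}\label{sec:strips}

The box $\square=(i,j)$ in row $i$ and column $j$ has \textit{content} $c(\square)=j-i\in\Z$ and \textit{color} $c(\square)\bmod n$. A \textit{border strip} is a connected skew shape with no $2\times2$ block, and $ht$ is one less than its number of rows. We write $\ell(\mu)$ for the number of parts of $\mu$.

Let $M(\mu)=\{\mu_i-i+1:i\geq1\}$, a set containing all integers $\leq-\ell(\mu)$. For $b\in M(\mu)$ and $a\notin M(\mu)$, let $\nu=\mu^{b\to a}$ be the partition with $M(\nu)=(M(\mu)\setminus\{b\})\cup\{a\}$. It is obtained from $\mu$ by adding (if $a>b$) or removing (if $a<b$) a border strip with contents $\min(a,b),\dots,\max(a,b)-1$. Every strip arises once in this way. Its height, written $ht(\mu,\nu)$, is the number of elements of $M(\mu)$ strictly between $a$ and $b$ (cf. \cite[I.3, Example 11]{Mac95}). For instance, $\emptyset^{-\beta\to\alpha+1}=(\alpha|\beta)$, with height $\beta$.

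For a $\Z\times\Z$ matrix $B$, we set
\[
B(\mu)=\sum_{\square\in\mu}\big(B_{c(\square)+1,c(\square)+1}-B_{c(\square),c(\square)}\big).
\]

\subsection{Shifted Loop Schur Functions}

Let $\cR$ be the ring of formal series of bounded degree, with integer coefficients, in the variables \eqref{period}. It is a domain.

\begin{definition}
For $\mu\subseteq\lambda$, let
\[
s^l_{\lambda/\mu}=\sum_T\prod_{\square\in\lambda/\mu}x_{c(\square),T(\square)},
\]
where $T$ runs over fillings by positive integers that increase weakly along rows and strictly down columns. For $\mu\not\subseteq\lambda$, let $s^l_{\lambda/\mu}=0$.
\end{definition}

For fixed $c$ the variables $x_{c,w}$ are distinct, so $s^l_{\lambda/\mu}\in\cR$.

\begin{remark}
The variable $x_{c,w}$ determines, and is determined by, its \textit{color} $c\bmod n$ and its \textit{weight} $w+lc/n$. These are the two indices used in \cite{Ross}. As in the proof of Theorem 2 there, the $c$ in the weight is the integer content.
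\end{remark}

\begin{definition}
With $m=kn$, the \textit{shifted power-sum} is
\begin{equation}\label{power}
p^l_k=\begin{cases}
\displaystyle\sum_{1\leq w_0\leq\dots\leq w_{m-1}\leq w_0-kl}\ \prod_{i=0}^{m-1}x_{i,w_i}&\text{if }l\leq0,\\[4ex]
\displaystyle(-1)^{m-1}\sum_{1\leq w_0<\dots<w_{m-1}<w_0+kl}\ \prod_{i=0}^{m-1}x_{-i,w_i}&\text{if }l>0.
\end{cases}
\end{equation}
\end{definition}

Thus $p_k^0=\sum_{w\geq1}(x_{0,w}\cdots x_{n-1,w})^k$ is the loop power-sum. For $0<l<n$ the sum is empty.

For an interval $I\subset\Z$ that is bounded below, and for $a>b$, define the row and column series
\[
h_{a,b}(I)=\sum_{w_b\leq\dots\leq w_{a-1}}\ \prod_{c=b}^{a-1}x_{c,w_c},\qquad
e_{a,b}(I)=\sum_{w_b>\dots>w_{a-1}}\ \prod_{c=b}^{a-1}x_{c,w_c},
\]
with all $w_c\in I$. For $a\leq b$, both are $\delta_{a,b}$. We omit $I$ when $I=[1,\infty)$. The polynomials in Theorem 1 are
\begin{equation}\label{boundary}
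B_{a,b}=\begin{cases}
h_{a,b-kn}([1+kl,0])&\text{if }l\leq0,\\
(-1)^{a-b+kn}\,e_{a,b-kn}([1,kl])&\text{if }l\geq0.
\end{cases}
\end{equation}
For $l\geq0$, the polynomial $B_{\alpha+1,-\beta}$ enumerates columns of length $\alpha+\beta+1+kn$ on $kl$ letters. It therefore vanishes when $0\leq l\leq n$.

\begin{example}
For $n=2$, $l=3$ and $k=1$, we have $p^3_1=-\sum_{w\geq1}x_{0,w}(x_{-1,w+1}+x_{-1,w+2})$, and \eqref{straight} reads
\[
p^3_1s^3_\lambda=\sum_{\sigma/\lambda\text{ a domino}}(-1)^{ht(\sigma/\lambda)}s^3_\sigma+x_{0,1}x_{-1,2}x_{-2,3}\,s^3_{\lambda/(1)}.
\]
\end{example}

\subsection{Minors}\label{sec:minors}

All our $\Z\times\Z$ matrices have $(a,b)$ entry zero when $b-a$ is sufficiently large, so matrix products involve only finite sums. We call $g$ \textit{unitriangular} if $g_{a,b}=\delta_{a,b}$ for $a\leq b$. For such $g$, put
\[
s_{\lambda/\mu}(g)=\det\big(g_{\lambda_i-i+1,\,\mu_j-j+1}\big)_{1\leq i,j\leq N}.
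\]
This is independent of $N\geq\ell(\lambda),\ell(\mu)$, and vanishes unless $\mu\subseteq\lambda$. These minors are Macdonald's ninth variation of Schur functions. They satisfy the Giambelli formula $s_\lambda(g)=\det(s_{(\alpha_i|\beta_j)}(g))$ \cite{Mac92}. Hence there is a ring homomorphism $ev_g$ on $\cS$ with $ev_g(S_\lambda)=s_\lambda(g)$.

Let $X_w$ be the matrix with entries $x_{c,w}$ in the positions $(c+1,c)$ and zeros elsewhere. The matrix $H_I=(h_{a,b}(I))$ is the product of the $(1-X_w)^{-1}$ for $w\in I$, with $w$ increasing from right to left. Consequently
\begin{equation}\label{inverse}
(H_I^{-1})_{a,b}=(-1)^{a-b}e_{a,b}(I),\qquad H_{[u,\infty)}=H_{[v,\infty)}H_{[u,v-1]}\quad(u\leq v).
\end{equation}
Write $H=H_{[1,\infty)}$. The Jacobi-Trudi formula, whose lattice path proof applies to arbitrary weights $x_{c,w}$ (see \cite{FK}), states that
\begin{equation}\label{JT}
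s^l_{\lambda/\mu}=s_{\lambda/\mu}(H).
\end{equation}
In particular, $\phi_l=ev_H$.

\section{Proof of Theorem 1}\label{sec:thm1}

\subsection{The Rule for Minors}

\begin{proof}[Proof of Theorem 1']
Fix $N\geq m+\max(\ell(\lambda),\ell(\mu))$. Put $a_i=\lambda_i-i+1$ and $b_i=\mu_i-i+1$ for $1\leq i\leq N$. Let $\Theta$ have entries $\theta_c$ in the positions $(c,c+m)$ and zeros elsewhere, so that $B=g^{-1}\Theta g$. Let $\bar g$ and $\bar\Theta$ be the submatrices on the indices $\geq1-N$, and define $B'=\bar g^{-1}\bar\Theta\bar g$. Since $g$ is triangular,
\[
B'_{a,b}=\sum_{c\geq1-N}(g^{-1})_{a,c}\,\theta_c\,g_{c+m,b}.
\]
Thus $B'_{a,b}=B_{a,b}$ whenever $b\geq m+1-N$.

In the identity $(1+\epsilon\bar\Theta)\bar g=\bar g(1+\epsilon B')$, take the minor with rows $a_1,\dots,a_N$ and columns $b_1,\dots,b_N$, and extract the coefficient of $\epsilon$. On the left, one row $a_i$ of $g$ is replaced by $\theta_{a_i}$ times row $a_i+m$. On the right, one column $b_j$ is replaced by the sum over $a$ of $B'_{a,b_j}$ times column $a$. Discarding determinants with a repeated index and sorting the others gives
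\begin{equation}\label{trunc}
\sum_\sigma\theta(\sigma/\lambda)s_{\sigma/\mu}(g)=\Big(\sum_jB'_{b_j,b_j}\Big)s_{\lambda/\mu}(g)+\sum_{\substack{\nu=\mu^{b\to a}\\ b\geq1-N}}(-1)^{ht(\mu,\nu)}B'_{a,b}\,s_{\lambda/\nu}(g).
\end{equation}

If $\nu=\mu^{b\to a}$ and $s_{\lambda/\nu}(g)\neq0$, then $\ell(\nu)\leq\ell(\lambda)\leq N-m$. As $b\notin M(\nu)$, this forces $b\geq m+1-N$. In the last sum we may therefore replace $B'$ by $B$ and drop the restriction on $b$.

All contents of $\mu$ are also at least $m+1-N$. Telescoping along the rows of $\mu$ gives
\[
\sum_jB'_{b_j,b_j}=B(\mu)+\sum_{b=1-N}^0B'_{b,b}.
\]
Finally, \eqref{trunc} for $\lambda=\mu=\emptyset$, with the same $N$, says that $\sum_{b=1-N}^0B'_{b,b}=P$.
\end{proof}

For later use we record this last equality when $N=m$ and $\theta_c=1$:
\begin{equation}\label{trace}
ev_g(P_m)=\sum_{b\leq0<a}(g^{-1})_{b,a-m}\,g_{a,b}.
\end{equation}

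\subsection{Telescoping}

For the rest of this section, take $g=H$, $m=kn$ and $\theta_c=1$.

\begin{lemma}\label{lem:B}
The matrix $B=H^{-1}\Theta H$ is given by \eqref{boundary}.
\end{lemma}

\begin{proof}
Since $x_{c+m,w}=x_{c,w+kl}$, we have $h_{a+m,b}=h_{a,b-m}([1+kl,\infty))$. In other words, $\Theta H=H_{[1+kl,\infty)}\Theta$. By \eqref{inverse},
\[
H^{-1}H_{[1+kl,\infty)}=\begin{cases}H_{[1+kl,0]}&\text{if }l\leq0,\\ H_{[1,kl]}^{-1}&\text{if }l\geq0.\end{cases}
\]
Multiplying on the right by $\Theta$ replaces the column index $b$ by $b-m$.
\end{proof}

\subsection{An Involution on Hooks}

\begin{lemma}\label{lem:P}
We have $\phi_l(P_{kn})=p^l_k$.
\end{lemma}

\begin{proof}
The left side is the sum over tableaux of shapes $(\alpha|\beta)$ with $\alpha+\beta=m-1$, counted with sign $(-1)^\beta$. Indexed by content, the entries of such a tableau satisfy
\[
w_{-\beta}>\dots>w_{-1}>w_0\leq w_1\leq\dots\leq w_\alpha,\qquad w_0\geq1.
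\]
Consider the following moves.
\begin{enumerate}[(I)]
\item If $w_\alpha+kl>w_{-\beta}$ and $\alpha>0$, delete the last box of the row and append a box with entry $w_\alpha+kl$ to the column.
\item If $w_\alpha+kl\leq w_{-\beta}$ and $\beta>0$, delete the last box of the column and append a box with entry $w_{-\beta}-kl$ to the row.
\end{enumerate}
Each move produces a semi-standard tableau of the opposite sign. The content of the moved box changes by $\mp m$ and its entry by $\pm kl$, so the monomial is preserved. After move (I), the inequality $w_{\alpha-1}\leq w_\alpha$ shows that (II) applies and undoes it. After move (II), the inequality $w_{-\beta}>w_{-\beta+1}$ shows that (I) applies and undoes it.

No move applies to the rows with $w_{m-1}\leq w_0-kl$ or to the columns with $w_{1-m}<w_0+kl$, and all other tableaux cancel. Such rows occur only for $l\leq0$, and such columns only for $l>0$. Their signed sum is \eqref{power}.
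\end{proof}

Theorem 1 follows from Theorem 1', equation \eqref{JT}, and Lemmas \ref{lem:B} and \ref{lem:P}.

\section{Proof of Theorem 2}\label{sec:thm2}

\subsection{Conjugation and Initial Terms}\label{sec:tools}

The formula $T'(j,i)=T(i,j)+j-i$ defines a bijection between semi-standard tableaux of shape $\lambda$ and of the conjugate shape $\lambda'$. The renaming $x_{c,w}\mapsto x_{-c,w+c}$ carries the identifications \eqref{period} for $l$ to those for $n-l$. It therefore carries $s^l_\lambda$ to $s^{n-l}_{\lambda'}$.

The corresponding automorphism $S_{\alpha,\beta}\mapsto S_{\beta,\alpha}$ of $\cS$ sends $P_m$ to $(-1)^{m-1}P_m$, and sends $D^{(m)}$ to $(-1)^{m-1}$ times its transpose. Hence Theorems 2 and 3 for $l\leq0$ are equivalent to the same statements for $l\geq n$.

The weight of a monomial is the sum of the weights of its variables. If $f\neq0$ is a series whose weights are bounded below, let $\ini(f)$ be the sum of its terms of least weight. Then $\ini(f_1f_2)=\ini(f_1)\ini(f_2)$. Suppose that the $\ini(f_i)$ are distinct monomials and that the $z_i$ are finitely many nonzero scalars. Then $\ini(\sum z_if_i)$ is the sum of those $z_i\ini(f_i)$ that have least weight. In particular, the $f_i$ are linearly independent.

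Every semi-standard tableau of straight shape has $T(i,j)\geq i$, so
\[
\ini(s^l_\lambda)=y^\lambda:=\prod_{(i,j)\in\lambda}y_{i,j},\qquad\text{where }y_{i,j}=x_{j-i,i}.
\]
By \eqref{period},
\begin{equation}\label{ladder}
y_{i,j}=y_{i',j'}\iff(i'-i,j'-j)\in\Z\cdot(l,l-n).
\end{equation}

\subsection{The Defect Matrix}

Grade $\cS$ by $\deg S_{\alpha,\beta}=\alpha+\beta+1$.

\begin{lemma}\label{lem:D}
We have
\begin{equation}\label{riccati}
D^{(m)}_{\alpha,\beta}=S_{\alpha+m,\beta}+(-1)^{m-1}S_{\alpha,\beta+m}-\sum_{\alpha'+\beta'=m-1}(-1)^{\beta'}S_{\alpha,\beta'}S_{\alpha',\beta}.
\end{equation}
The entries of $D$, together with the $S_{\alpha,\beta}$ for $\beta<n$, freely generate the ring $\cS$.
\end{lemma}

\begin{proof}
There are three ways to increase an element of $M((\alpha|\beta))$ by $m$. Moving $\alpha+1$ contributes $S_{\alpha+m,\beta}$. Moving $-\beta-m$ to $-\beta$ contributes $(-1)^{m-1}S_{\alpha,\beta+m}$.

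Otherwise we move $-\beta'$ to $\alpha'+1$, where $\alpha'+\beta'=m-1$, $\alpha'\neq\alpha$ and $\beta'\neq\beta$. The height is $\beta'$, decreased by one if $\beta<\beta'$ and increased by one if $\alpha<\alpha'$. These adjustments cancel the signs from ordering the Frobenius coordinates, so the contribution is
\[
(-1)^{\beta'}(S_{\alpha,\beta}S_{\alpha',\beta'}-S_{\alpha,\beta'}S_{\alpha',\beta}).
\]
This expression vanishes if $\alpha'=\alpha$ or $\beta'=\beta$. Summing and subtracting $P_mS_{\alpha,\beta}$ gives \eqref{riccati}.

In particular, $D_{\alpha,\beta}$ is $\pm S_{\alpha,\beta+n}$ plus a polynomial in variables whose second index is less than $\beta+n$. The change of generators is therefore triangular.
\end{proof}

Let $I_r\subset\cS$ be the ideal generated by the $(r+1)\times(r+1)$ minors of $D$. The minors of a fixed size of a finite matrix of indeterminates over a domain generate a prime ideal \cite[Theorem 2.11]{BV}. By Lemma \ref{lem:D} and passage to the union, $I_r$ is prime.

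The \textit{rank} of an infinite matrix is the supremum of the sizes of its nonzero minors.

\begin{lemma}\label{lem:rank}
For every $l\in\Z$, the matrix $\phi_l(D^{(kn)})$ has rank $kd$. In particular, $I_d\subseteq\ker\phi_l$.
\end{lemma}

\begin{proof}
For $0\leq l\leq n$ the matrix is zero, by Theorem 1 and Lemma \ref{lem:P}. By conjugation, it remains to treat $l=n+d$ with $d>0$.

Put $K_{\alpha,\beta}=(-1)^\beta B_{\alpha+1,-\beta}$. The shape $(\alpha|\beta)/(\alpha'|\beta')$ consists of a row and a column with no common edge, so Theorem 1 gives
\[
\phi_l(D^{(kn)}_{\alpha,\beta})=\sum_{\alpha'\leq\alpha,\ \beta'\leq\beta}h_{\alpha+1,\alpha'+1}\,K_{\alpha',\beta'}\,e_{-\beta',-\beta}.
\]
This is $K$ multiplied on both sides by triangular matrices with unit diagonal, so it has the same rank as $K$. By \eqref{boundary}, $K_{\alpha,\beta}$ is zero if $\alpha+\beta+1>kd$, and is a signed monomial if $\alpha+\beta+1=kd$. Hence $K$ has rank $kd$.
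\end{proof}

\subsection{The Cases $l\leq0$ and $l\geq n$}

By conjugation we may assume that $l=n+d$ with $d\geq0$. Let
\[
\Gamma=\{(\alpha,\beta)\in\Z_{\geq0}^2:\alpha<d\text{ or }\beta<n+d\}.
\]

\begin{lemma}\label{lem:indep}
The series $s^l_{(\alpha|\beta)}$, for $(\alpha,\beta)\in\Gamma$, are algebraically independent.
\end{lemma}

\begin{proof}
It suffices to treat the finite sets $\Gamma_N=\Gamma\cap[0,N]^2$. Let $\rho(\alpha,\beta)$ be the rectangle with $\beta+1$ rows and $\alpha+1$ columns. By \eqref{ladder}, the variables $y_{\beta+1,\alpha+1}$ for $(\alpha,\beta)\in\Gamma$ are distinct.

The set $\Gamma_N$ is closed under decreasing either coordinate. Hence the monomials $y^{\rho(\alpha,\beta)}$, for $(\alpha,\beta)\in\Gamma_N$, have a triangular exponent matrix with unit diagonal. Distinct monomials in the corresponding $s^l_{\rho(\alpha,\beta)}$ thus have distinct initial terms, so these $|\Gamma_N|$ series are algebraically independent.

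By the Giambelli formula, they are polynomials in the $|\Gamma_N|$ series $s^l_{(\alpha|\beta)}$ with $(\alpha,\beta)\in\Gamma_N$. Comparing transcendence degrees proves the lemma.
\end{proof}

\begin{lemma}\label{lem:field}
The fraction field of $\cS/I_d$ is generated by the $S_{\alpha,\beta}$ with $(\alpha,\beta)\in\Gamma$.
\end{lemma}

\begin{proof}
Let $F$ be the subfield they generate. We show by induction on $\gamma$ that $S_{\alpha,\gamma}\in F$ for all $\alpha$. We may assume that $\alpha\geq d$ and that $\gamma=\beta+n$ with $\beta\geq d$.

Consider the submatrix of $D$ with rows $0,\dots,d-1,\alpha$ and columns $0,\dots,d-1,\beta$. By \eqref{riccati} and induction, each of its entries $D_{\alpha',\beta'}$ differs from $\pm S_{\alpha',\beta'+n}$ by an element of $F$. Unless $(\alpha',\beta')=(\alpha,\beta)$, we have $(\alpha',\beta'+n)\in\Gamma$, so the entry lies in $F$.

The determinant of this submatrix is zero in $\cS/I_d$. The cofactor of $D_{\alpha,\beta}$ is nonzero there, because it has degree $d$ in the free generators $D_{\alpha',\beta'}$, while $I_d$ is generated in degree $d+1$. Hence $D_{\alpha,\beta}\in F$, and so $S_{\alpha,\gamma}\in F$.
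\end{proof}

Suppose now that $f\in\ker\phi_l$ and $f\notin I_d$. By Lemma \ref{lem:field}, we have $ff_1\equiv f_2\pmod{I_d}$ for nonzero polynomials $f_1,f_2$ in the variables indexed by $\Gamma$. Lemma \ref{lem:rank} gives $\phi_l(f_2)=0$, contradicting Lemma \ref{lem:indep}. This proves Theorem 2(i).

\subsection{Periodic Matrices}

Define a matrix $G(t)$, with rows and columns indexed by $0,\dots,n-1$, and elements $C_k\in\cS$ by
\begin{equation}\label{Ck}
G(t)_{i,j}=\delta_{i,j}+(-1)^j\sum_{q\geq1}S_{qn-1-i,\,j}\,t^q,\qquad\det G(t)=1+\sum_{k\geq1}C_kt^k.
\end{equation}
Let $J=I_0+(C_1,C_2,\dots)$. By Lemma \ref{lem:D}, $\cS/I_0$ is the polynomial ring on the $S_{\alpha,\beta}$ with $\beta<n$. The element $C_k$ is a homogeneous polynomial of degree $kn$ in these variables, and it contains $S_{kn-1,0}$ with coefficient $1$. We can thus eliminate the $S_{kn-1,0}$ one after another, so $\cS/J$ is also a polynomial ring over $\Z$.

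Let $U$ be the group of complex unitriangular matrices with $g_{a+n,b+n}=g_{a,b}$. As usual (cf. \cite{LP}), the formula
\[
g(t)_{i,j}=\sum_{q\geq0}g_{qn-i,-j}\,t^q\qquad(0\leq i,j<n)
\]
identifies $U$ with the group of $g(t)\in GL_n(\C[[t]])$ such that $g(0)$ is upper triangular with unit diagonal.

\begin{lemma}\label{lem:points}
Every ring homomorphism $\psi:\cS/I_0\to\C$ equals $ev_g$, where $g(t)=\psi(G(t))$. Moreover,
\begin{equation}\label{logdet}
\sum_{k\geq1}P_{kn}t^k\equiv t\frac{\partial}{\partial t}\log\det G(t)\pmod{I_0}.
\end{equation}
\end{lemma}

\begin{proof}
Apply Theorem 1' to $g$ with $m=n$, $\theta_c=1$ and $\mu=\emptyset$. Since $g$ commutes with $\Theta$, we have $B=\Theta$, and so $ev_g(D)=0$. Since $g(0)$ is the identity, we have $g_{a,-j}=\delta_{a,-j}$ for $a\leq0$ and $0\leq j<n$. Expanding the defining minor gives
\[
ev_g(S_{\alpha,j})=(-1)^jg_{\alpha+1,-j}=\psi(S_{\alpha,j})\qquad(0\leq j<n).
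\]
These elements generate $\cS/I_0$, so $ev_g=\psi$.

Now take $m=kn$ in \eqref{trace}. The summand is invariant under translating $(a,b)$ by $(n,n)$. Each pair $(a,b)$ is a translate of exactly one pair $(qn-i,-j)$ with $0\leq i,j<n$, and exactly $\max(q,0)$ translates of this pair satisfy $b\leq0<a$. Therefore
\[
ev_g(P_{kn})=\sum_{q\geq1}\sum_{i,j}q\,(g^{-1})_{(k-q)n-j,-i}\;g_{qn-i,-j}.
\]
This is the coefficient of $t^k$ in $\tr\big(g(t)^{-1}\,t\,g'(t)\big)=t\frac{\partial}{\partial t}\log\det g(t)$. Homomorphisms to $\C$ separate the elements of the polynomial ring $\cS/I_0$, so \eqref{logdet} follows.
\end{proof}

By \eqref{logdet}, the ideal $J\otimes\Q$ is generated by the entries of $D$ and the $P_{kn}$.

\subsection{The Case $0<l<n$}

Here $\phi_l$ kills $D$ and all the $P_{kn}$. Since $\cR$ is torsion-free, $J\subseteq\ker\phi_l$.

For $i\in\Z/n\Z$, let $F_i$ be the matrix with entries $1$ in the positions $(c+1,c)$ with $c\equiv i$, and zeros elsewhere. As $n\geq2$, we have $F_i^2=0$. So $E_i(z)=1+zF_i$ is a one-parameter subgroup of $U$.

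\begin{lemma}\label{lem:chev}
Let $g=E_{i_r}(z_r)\cdots E_{i_1}(z_1)$. There is a specialization of the variables, with only finitely many nonzero values, that sends $s^l_\lambda$ to $s_\lambda(g)$ for all $\lambda$.
\end{lemma}

\begin{proof}
The minor $s_{\nu/\mu}(E_i(z))$ equals $z^{|\nu/\mu|}$ if $\mu\subseteq\nu$ and all boxes of $\nu/\mu$ have color $i$. Otherwise it is zero. By the Cauchy-Binet formula, $s_\lambda(g)=\sum_L\prod_\square z_{L(\square)}$. Here $L:\lambda\to\{1,\dots,r\}$ runs over the labelings that increase strictly along rows and columns and in which each box labeled $q$ has color $i_q$.

Choose variables $v_1,\dots,v_r$ of colors $i_1,\dots,i_r$ whose weights satisfy $u_1\geq1$ and $u_{q+1}\geq u_q+1$. Send $v_q$ to $z_q$ and all other variables to zero. A filling $T$ that uses only the $v_q$ is the same as a labeling $L$ satisfying the color condition, via
\[
T(\square)=u_{L(\square)}-l\,c(\square)/n\in\Z.
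\]
For consecutive labels $q,q'$ along a row, the semi-standard condition on $T$ reads $u_{q'}-u_q\geq l/n$. Down a column it reads $u_{q'}-u_q\geq1-l/n$. Both bounds lie strictly between $0$ and $1$, so each condition is equivalent to $q'>q$. The entries of $T$ are then positive, because $T(1,1)\geq u_1\geq1$. The two sums therefore agree.
\end{proof}

Let $f\in\ker\phi_l$. For some $N\geq2$, the number $ev_g(f)$ depends only on $g(t)$ modulo $t^N$. Let $U_N$ be the group of $g(t)\in SL_n(\C[t]/t^N)$ such that $g(0)$ is upper triangular with unit diagonal. This complex algebraic group is unipotent, hence connected.

As $n\times n$ matrices, the $F_i$ are the matrix units in the positions $(j-1,j)$, together with $t$ times the matrix unit in position $(n-1,0)$. These Chevalley generators generate the Lie algebra of traceless matrices over $\C[t]$ that are strictly upper triangular at $t=0$ \cite[\S7.4]{Kac}. They therefore generate the Lie algebra of $U_N$. A subgroup generated by closed connected subgroups is closed \cite[\S7.5]{Hum}, so every element of $U_N$ is a finite product of matrices $E_i(z)$.

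By Lemma \ref{lem:chev}, it follows that $ev_g(f)=0$ for all $g\in U$ with $\det g(t)=1$. By Lemma \ref{lem:points}, every homomorphism $\cS/J\to\C$ is $ev_g$ for such a $g$. Since $\cS/J$ is a polynomial ring over $\Z$, we conclude that $f\in J$. This proves Theorem 2(ii).

\section{Proof of Theorem 3}\label{sec:thm3}

\subsection{Other Strip Lengths}

The rank for $n\mid m$ is given by Lemma \ref{lem:rank}. Suppose that $n\nmid m$. Theorem 2 shows that $\ker\phi_l\subseteq J$ for every $l$, so it suffices to find arbitrarily large minors of $D^{(m)}$ outside $J$.

Let $\mathfrak m$ be the ideal generated by the elements of positive degree in the polynomial ring $(\cS/J)\otimes\Q$. We compute $\mathfrak m/\mathfrak m^2$ from the linear parts of the $D_{\alpha,\beta}$ and the $P_{kn}$. By \eqref{riccati}, the class of $(-1)^\beta S_{\alpha,\beta}$ depends only on $r=\alpha+\beta+1$ and on $\beta\bmod n$. Call it $Y_{r,\beta}$. For $r\geq n$, the $n$ classes of degree $r$ are independent, except that their sum is zero when $n\mid r$. In either case,
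\[
Z_r:=Y_{r,0}-Y_{r,m}\neq0.
\]
The $Z_r$ have distinct degrees, so they are linearly independent.

By \eqref{riccati}, the class of $(-1)^{nj}D^{(m)}_{ni,nj}$ is $Z_{n(i+j)+m+1}$. Thus the image of $\det(D^{(m)}_{ni,nj})_{1\leq i,j\leq N}$ in $\mathfrak m^N/\mathfrak m^{N+1}=\operatorname{Sym}^N(\mathfrak m/\mathfrak m^2)$ is, up to sign, a generic Hankel determinant. It is nonzero for every $N$, so the rank is infinite.

A series $f$ as in part (i) must equal $\phi_l(P_m)$, by the case $\lambda=\emptyset$. Its existence then forces $\phi_l(D^{(m)})=0$, so $n\mid m$ and $d=0$. Theorem 1 gives the converse. This proves (i).

\subsection{Linear Relations}

By \eqref{ladder}, the boxes that carry a given variable $y_{i,j}$ form a progression with step $(l,l-n)$. If $l\leq0$ or $l\geq n$, this progression is a chain in the componentwise order, and every partition meets it in an initial segment. So $y^\lambda$ determines $\lambda$, and the $s^l_\lambda$ are linearly independent.

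For $0<l<n$, the ideal $\ker\phi_l=J$ does not depend on $l$, so we may take $l=n-1$. The progressions are then the ladders of James's regularization \cite[\S6.3]{JK}. If $\lambda$ is $n$-regular and contains $(i,j)$ with $i\geq n$, then it contains $(i-n+1,j+1)$. Such a partition occupies the highest boxes of each ladder, so distinct $n$-regular partitions have distinct monomials $y^\lambda$. The corresponding $s^l_\lambda$ are therefore independent.

Let $\Lambda=\Q[p_1,p_2,\dots]$ be the ring of ordinary symmetric functions, and consider the linear surjection $\Lambda\to V^l$ given by $s_\lambda\mapsto s^l_\lambda$. By the classical Murnaghan-Nakayama rule, Ross's relations span the ideal $(p_n,p_{2n},\dots)$, which therefore lies in the kernel. The dimension of $\Lambda/(p_n,p_{2n},\dots)$ in degree $r$ is the number of partitions of $r$ with no part divisible by $n$. By Glaisher's theorem, this is the number of $n$-regular partitions of $r$. So the ideal is the whole kernel, and the $n$-regular $s^l_\lambda$ form a $\Q$-basis of $V^l$.

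Finally, expand an element of $V^l\cap\cR$ in this basis and subtract the terms with integer coefficients. If any terms remained, the initial part of the result would have a non-integral coefficient, which is impossible. This proves (ii).

\subsection{Multipliers}

As above, if $0<l<n$ we may take $l=n-1$. In all cases, $V^l$ now has a basis whose initial terms are distinct monomials $y^\lambda$. Order the monomials of each degree by weight, breaking ties lexicographically. Then every nonzero homogeneous element of $V^l$ has a least monomial, and that monomial has the form $y^\lambda$.

Suppose that $fV^l\subseteq V^l$. Since $V^l$ is graded, we may assume that $f$ is nonzero and homogeneous of positive degree. Since $1\in V^l$, all powers of $f$ lie in $V^l$. If $y^\kappa$ is the least monomial of $f$, it follows that for each $q\geq1$ there is a partition $\lambda^{(q)}$ with
\[
(y^\kappa)^q=y^{\lambda^{(q)}}.
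\]

Suppose that $l\notin\{0,n\}$. By \eqref{ladder}, the variables $y_{1,j}$ are distinct, and so are the $y_{i,1}$. Only finitely many variables divide $y^\kappa$, so all the $\lambda^{(q)}$ fit in one rectangle. This contradicts $|\lambda^{(q)}|=q|\kappa|$.

Now let $l=0$, and put $\pi_w=x_{0,w}\cdots x_{n-1,w}$. In any $y^\lambda$, the exponents of $x_{0,i},\dots,x_{n-1,i}$ count the colors in row $i$, so they differ by at most one. Taking $q=2$ shows that these exponents are equal in $y^\kappa$. Hence $n$ divides every part of $\kappa$.

The monomial symmetric function of $\pi_1,\pi_2,\dots$ indexed by $(\kappa_1/n,\kappa_2/n,\dots)$ has initial term $y^\kappa$. It is a polynomial in the $p^0_k$, so by Theorem 1 it multiplies $V^0$ into itself. Subtracting a suitable multiple of it from $f$ either gives zero or increases the least monomial. There are finitely many partitions of $|\kappa|$, so the process ends, and $f\in\Q[p^0_1,p^0_2,\dots]$. Theorem 1 gives the reverse inclusion, and the case $l=n$ follows by conjugation. This proves (iii).

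\end{document}
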